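\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CID}{\textnormal{\textsc{CID}}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Locate}{\textnormal{\textsc{Locate}}}
\newcommand{\Level}{\textnormal{\textsc{Level}}}
\newcommand{\Propose}{\textnormal{\textsc{Propose}}}
\newcommand{\Replay}{\textnormal{\textsc{Replay}}}
\newcommand{\hest}{\textnormal{$d$-\textsc{Hyperedge-Estimation}}}
\newcommand{\hsample}{\textnormal{$d$-\textsc{Hyperedge-Sample}}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

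\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{rem}{Remark}
\newtheorem{algo}{Algorithm}

\begin{document}
\title{Tight Bounds for Counting and Sampling\\ using a Colorful Decision Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to count and sample the hyperedges of an unknown $d$-uniform hypergraph with $n$ vertices and $m$ hyperedges. The only access is through the \textsc{Colorful Independence Oracle} (\CID), which tells whether some hyperedge meets each of $d$ given disjoint vertex sets. The best known bounds for estimating $m$ within a constant factor were $\Oh_d(\log^{3d+5}n)$ and $\Omega_d((\log n/\log\log n)^{d-3})$ queries.

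We determine this query complexity. For every fixed $d\ge2$ and every $2\le b\le n$, estimating $m$ within a factor $b$ with probability $2/3$ takes
\[
\Theta_d\Big(\big(\log n/\log b\big)^{d-1}\Big)
\]
\CID{} queries. For constant $b$ and polynomially small failure probability, the answer is $\Theta(\log^d n)$. We also obtain the following.
\begin{description}
\item[Hyperedge Estimation.] A $(1\pm\eps)$-approximation can be found with $\Oh_d(\eps^{-2}\log^{d-1}n)$ queries. For $\eps\ge n^{-1/5}$ this is optimal up to a factor $\Oh_d(\log^{d-1}(1/\eps))$.
\item[Hyperedge Sampling.] A hyperedge can be sampled with pointwise relative error $\eps$ using $\Oh_d(\log^{d-1}n\,\log(1/\eps))$ queries, and $\Omega_d(\log^{d-1}n)$ queries are necessary.
\item[Edge and Triangle Estimation.] $\Oh(\eps^{-2}\log n)$ \textsc{Bipartite Independent Set} queries suffice for edges, and $\Oh(\eps^{-2}\log^2n)$ \textsc{Tripartite Independent Set} queries suffice for triangles.
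\end{description}
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring question in sublinear algorithms is how many existence queries one needs in order to count. Beame et al.~\cite{Beame} showed that polylogarithmically many \textsc{Bipartite Independent Set} (\textsc{BIS}) queries suffice to estimate the number of edges of a graph. Such a query asks whether some edge joins two given disjoint vertex sets. Dell, Lapinskas and Meeks~\cite{DLM22} extended this to $d$-uniform hypergraphs, and thereby reduced approximate counting to colorful decision for many problems in fine-grained complexity. The overhead of their reduction is a power of $\log n$, and the correct exponent has remained unknown, even for graphs. We show that it is $d-1$.

\subsection{The query oracle, our results and their context}

Let $\cH=(U,\cF)$ be a $d$-uniform hypergraph with $|U|=n$ and $|\cF|=m$. The set $U$ is known, and $\cF$ is available through the following oracle~\cite{Bishnu,DLM22}.

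\begin{defi}[Colorful Independence Oracle]
A \CID{} query consists of pairwise disjoint sets $A_1,\dots,A_d\subseteq U$. The answer is \textsc{Yes} if some hyperedge has a vertex in every $A_i$, and \textsc{No} otherwise.
\end{defi}

For $d=2$ this is the \textsc{BIS} oracle. Throughout, $0<\eps\le1/2$ and $0<\delta\le1/3$.

\defproblem{\hest}{$U$, a \CID{} oracle for $\cH$, and $\eps,\delta$.}{A number $\widehat m$ such that $|\widehat m-m|\le\eps m$ with probability at least $1-\delta$.}

\defproblem{\hsample}{$U$, a \CID{} oracle for a hypergraph $\cH$ with $m\ge1$, and $\eps,\delta$.}{A random hyperedge. Conditioned on an event of probability at least $1-\delta$, every hyperedge must be returned with probability between $(1-\eps)/m$ and $(1+\eps)/m$.}

We call $\widehat m$ a \emph{$b$-approximation} if $m/b\le\widehat m\le bm$. Finding one is known as \emph{coarse estimation}.

After the work on graphs~\cite{DL,Beame} and on triangles~\cite{Triangle}, Dell et al.~\cite{DLM22} solved \hest{} with $\Oh_d(\eps^{-2}\log^{4d+7}n\,\log(1/\delta))$ queries. The best upper bounds for general $d$ are due to Bhattacharya, Bishnu, Ghosh and Mishra, whose paper is our starting point.

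\begin{pre}[\textbf{Bhattacharya et al.~\cite{BBGM}}]\label{pre:bbgm}
With failure probability $n^{-\Omega(d)}$, an $\Oh_d(\log^{d-1}n)$-approximation of $m$ can be found with $\Oh_d(\log^{d+2}n)$ \CID{} queries. With the same failure probability, \hest{} can be solved with $\Oh_d(\eps^{-2}\log^{3d+5}n)$ queries and \hsample{} with $\Oh_d(\eps^{-2}\log^{3d+9}n)$ queries.
\end{pre}

For $d=2$, Addanki, McGregor and Musco~\cite{AMM} gave non-adaptive algorithms with constant failure probability. Ignoring lower-order logarithmic factors, these use $\eps^{-5}\log^5n$ queries for estimation and $\eps^{-6}\log^6n$ queries for sampling. In the other direction, Dell, Lapinskas and Meeks~\cite{DLM24} proved that \hest{} with $\eps=1/2$ and $\delta=1/10$ needs $\Omega_d((\log n/\log\log n)^{d-3})$ queries. This gives nothing for $d\le3$. The recent paper~\cite{CDGM} lists the estimation bounds of~\cite{BBGM,AMM,DLM24} as the best known.

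Our main result is the following coarse estimator.

\begin{theo}[\textbf{Main result}]\label{theo:main}
For every $d\ge2$ and $2\le b\le n$, there is an algorithm that returns a $b$-approximation of $m$ with probability at least $1-\delta$ and makes
\[
\Oh_d\bigg(\Big(\frac{\log n}{\log b}\Big)^{d-1}\log\frac1\delta\bigg)
\]
\CID{} queries.
\end{theo}

With the failure probability of Proposition~\ref{pre:bbgm}, this gives a $2$-approximation from $\Oh_d(\log^dn)$ queries. The same technique solves the two problems above.

\begin{theo}[\textbf{Estimating and sampling}]\label{theo:imp}
For every $d\ge2$:
\begin{itemize}
\item[(a)] \hest{} can be solved with $\Oh_d(\eps^{-2}\log^{d-1}n\,\log(1/\delta))$ \CID{} queries.
\item[(b)] \hsample{} can be solved with $\Oh_d(\log^{d-1}n\,\log(1/(\eps\delta)))$ \CID{} queries.
\end{itemize}
\end{theo}

The next theorem applies to all adaptive randomized algorithms.

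\begin{theo}[\textbf{Lower bounds}]\label{theo:lower}
Let $d\ge2$. The following numbers of \CID{} queries are necessary.
\begin{itemize}
\item[(a)] $\Omega_d((\log n/\log b)^{d-1})$ for a $b$-approximation with probability $2/3$, where $2\le b\le n$.
\item[(b)] $\Omega_{d,b}(\log^{d-1}n\,\log(1/\delta))$ for a $b$-approximation with probability $1-\delta$, where $b\ge2$ is fixed and $\delta\ge2^{-n^{1/3}}$.
\item[(c)] $\Omega_d(\eps^{-2}(\log n/\log(1/\eps))^{d-1})$ for \hest{} with $\delta=1/3$ and $\eps\ge n^{-1/5}$.
\item[(d)] $\Omega_d(\log^{d-1}n)$ for \hsample{} with $\eps=\delta=1/5$.
\end{itemize}
\end{theo}

A \textsc{Tripartite Independent Set} (\textsc{TIS}) query~\cite{Triangle} to a graph is a \CID{} query to the hypergraph of its triangles. So the cases $d=2,3$ give the following.

\begin{coro}
With probability $2/3$, a $(1\pm\eps)$-approximation can be found
\begin{itemize}
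\item[(a)] for the number of edges of a graph, using $\Oh(\eps^{-2}\log n)$ \textsc{BIS} queries, which is optimal for fixed $\eps$;
\item[(b)] for the number of triangles of a graph, using $\Oh(\eps^{-2}\log^2n)$ \textsc{TIS} queries.
\end{itemize}
\end{coro}

\begin{rem}[What remains open]
Theorem~\ref{theo:main} is tight for constant $\delta$ and all $b$, and also for constant $b$ and all $\delta\ge2^{-n^{1/3}}$. We do not claim tightness when $b$ and $1/\delta$ both grow. As $\eps\to0$, a factor $\log^{d-1}(1/\eps)$ separates Theorem~\ref{theo:imp}(a) from Theorem~\ref{theo:lower}(c), and we have not closed this gap. The sampling bound is shown to be tight only for constant $\eps$ and $\delta$. Our algorithms are adaptive, unlike those of~\cite{AMM}. We also do not treat the size-dependent query costs of~\cite{DLM24}.
\end{rem}

\subsection{The role of coarse estimation}

The algorithms of~\cite{DLM22,BBGM} shrink the hypergraph over $\Theta(\log n)$ rounds and run a coarse estimator on every piece they keep. They therefore pay for the cost of that estimator many times, and also for the square of its approximation factor.

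We run the coarse estimator once, to obtain a number $M=\Theta_d(m)$. Given $M$, a procedure with $\Oh_d(\log^{d-1}n)$ queries proposes each hyperedge $F$ with probability $w(F)/Z$. Here $Z=\Theta_d(M)$ is known, while $w(F)\in[4^{-d},1]$ is unknown. The point is that we can toss a coin whose bias is \emph{exactly} $w(F)$, by replaying the procedure conditioned on having drawn $F$. This removes the unknown weights from both counting and sampling.

Several ingredients come from earlier work. Sampling vertices at geometrically decreasing rates underlies the coarse estimators of~\cite{Beame,DLM22,BBGM}. For graphs, Addanki et al.~\cite{AMM} use neighborhood sizes to recover vertices of high degree at each rate. Our random priorities follow precision sampling~\cite{AKO}, and our search routine is a random walk of the kind used for noisy decision trees~\cite{FRPU}. Estimating a reciprocal probability by a waiting time is a known device (see~\cite{NB}), and our Markov chain is in the spirit of the exchange algorithm~\cite{MGM}. The hard instance, a random hypergraph with a planted complete $d$-partite hypergraph of random shape, follows~\cite{DLM24}. We give a sharper analysis of it.

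\subsection{Setup and notations}

We write $[k]=\{1,\dots,k\}$, and $\log$ has base $2$. The uniformity $d\ge2$ is a constant, and $n$ is sufficiently large in terms of $d$. The constants in $\Oh_d$ and $\Omega_d$ depend only on $d$. So does $C_d$, which may change from line to line. Query bounds are worst-case over inputs and random choices. Every call to a subroutine uses fresh randomness.

\subsection{Paper organization}

Section~\ref{sec:prelim} introduces partite instances and a noisy search routine. Section~\ref{sec:over} states the main lemma and the structural fact behind it. Section~\ref{sec:coarse} proves the lemma and deduces Theorem~\ref{theo:main} for $b$ above a constant $b_d$. Section~\ref{sec:imp} proves Theorem~\ref{theo:imp} and the remaining case of Theorem~\ref{theo:main}. Section~\ref{sec:lower} proves Theorem~\ref{theo:lower}. The standard facts that we use are listed in Appendix~\ref{sec:prob}.

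\section{Preliminaries: Partite instances, box queries, and noisy search}\label{sec:prelim}

\paragraph{Partite instances.}
For $0\le k\le d$, a \emph{$k$-partite instance} is a set $E\subseteq V_1\times\dots\times V_k$, where $V_1,\dots,V_k\subseteq U$ are disjoint. For $k=0$ the product consists of the empty tuple, so $|E|\in\{0,1\}$. A \emph{box} is a set $S=S_1\times\dots\times S_k$ with $S_i\subseteq V_i$. A \emph{box query} asks whether $E\cap S\ne\emptyset$.

For $k\ge1$ and $A\subseteq V_1$, the \emph{link} of $A$ is the $(k-1)$-partite instance
\[
E_A=\{y:(v,y)\in E\text{ for some }v\in A\}.
\]
We write $E_v=E_{\{v\}}$ and $\deg v=|E_v|$. Then $\sum_{v\in V_1}\deg v=|E|$, and
\begin{equation}\label{eq:link}
\max_{v\in A}\deg v\le|E_A|\le\sum_{v\in A}\deg v.
\end{equation}

A coloring $\chi:U\to[d]$ gives a $d$-partite instance $E^\chi$. Its elements are the \emph{colorful} hyperedges, those that receive all $d$ colors, each ordered by color. Put $\kappa=d!/d^d$.

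\begin{obs}[\textbf{Relations between the queries}]\label{obs:oracles}\leavevmode
\begin{itemize}
\item[(i)] A box query to $E_A$ costs one box query to $E$. A box query to $E^\chi$ costs at most one \CID{} query to $\cH$.
\item[(ii)] We always have $|E^\chi|\le m$. For a uniformly random $\chi$, $\pr(|E^\chi|\ge\kappa m/2)\ge\kappa/2$.
\item[(iii)] If the hyperedges of $\cH$ are the tuples of a $d$-partite instance $E$, then a \CID{} query to $\cH$ costs at most $d!$ box queries to $E$.
\end{itemize}
\end{obs}
\begin{proof}
For (i), a box $S$ meets $E_A$ exactly when $A\times S$ meets $E$. The sides of a box are disjoint, so they form a \CID{} query. For (ii), each hyperedge is colorful with probability $\kappa$, so $\kappa m=\E|E^\chi|\le\kappa m/2+m\,\pr(|E^\chi|\ge\kappa m/2)$. For (iii), query $\prod_i(A_{\pi(i)}\cap V_i)$ for every permutation $\pi$.
\end{proof}

\paragraph{Noisy search.}
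A \emph{coin} is a randomized subroutine with output in $\{0,1\}$ whose calls are independent and identically distributed. It is \emph{heavy} if it returns $1$ with probability at least $9/10$, and \emph{light} if it does so with probability at most $1/10$. A coin may be neither.

\begin{algo}[$\Scan(c_1,\dots,c_J)$]
Start at the coin $c_1$. Toss the current coin repeatedly, and move to the next coin as soon as the current one has shown two more $0$s than $1$s. If the scan moves past $c_J$, return $J+1$. Otherwise stop after $200J$ tosses in total and return the index of the current coin.
\end{algo}

\begin{lem}\label{lem:scan}
\begin{itemize}
\item[(i)] If $c_j$ is heavy, then $\Scan$ returns an index larger than $j$ with probability at most $1/80$.
\item[(ii)] If $j\le J+1$ and $c_1,\dots,c_{j-1}$ are light, then $\Scan$ returns an index smaller than $j$ with probability at most $1/80$.
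\end{itemize}
\end{lem}
\begin{proof}
For each coin, the number of $1$s minus the number of $0$s is a random walk. For a heavy coin, it ever reaches $-2$ with probability at most $(1/9)^2$, which gives (i). For a light coin, the expected time to reach $-2$ is at most $2/0.8=2.5$. So, without the limit on tosses, passing $c_1,\dots,c_{j-1}$ takes at most $2.5J$ tosses in expectation. Markov's inequality gives (ii).
\end{proof}

\section{Overview of the main structural result}\label{sec:over}

All our algorithms rest on a threshold test for partite instances. For a real $R\ge2$, put
\[
J_R=\Big\lceil\frac{d\log n}{\log R}\Big\rceil,\qquad g_0=30,\qquad g_k=30\,(60R)^{k-1}\quad(k\ge1).
\]

\begin{lem}[\textbf{Main Lemma}]\label{lem:main}
For every $k$-partite instance $E$ and every $\tau>0$, there is a coin $\Test_R(E,\tau)$ that is heavy if $|E|\ge\tau$ and light if $|E|\le\tau/g_k$. One toss makes at most $(200(J_R+1))^{k-1}$ box queries if $k\ge1$, and at most one if $k=0$.
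\end{lem}

The estimator of~\cite{BBGM} chooses a single good degree class in each of $d-1$ coordinates and takes a union bound over all choices. Each of these two steps loses a factor $\log^{d-1}n$ in the approximation. We avoid the first loss by letting all degree classes contribute together. We avoid the second by nesting the samples, so that a maximal inequality replaces the union bound.

Let $k\ge1$. Give each $v\in V_1$ an independent uniform \emph{priority} $u_v\in(0,1]$, and define
\begin{equation}\label{eq:samples}
B_j=\{v\in V_1:u_v\le R^{-j}\}\qquad(j\ge0).
\end{equation}
The next claim says, roughly, that $\max_jR^j|E_{B_j}|$ is within a factor $\Oh(R)$ of $|E|$.

\begin{cl}\label{cl:nested}
\begin{itemize}
\item[(i)] Fix $V'\subseteq V_1$. With probability at least $19/20$,
\[
\sum_{v\in B_j\cap V'}\deg v\le20R^{-j}|E|\qquad\text{for all }j\ge0.
\]
\item[(ii)] Suppose $|E|\ge\tau>0$. With probability at least $1-e^{-3}$, some $j\in\{0,\dots,J_R\}$ satisfies $|E_{B_j}|\ge\tau/(3R^{j+1})$.
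\end{itemize}
\end{cl}
\begin{proof}
(i) Given $B_0,\dots,B_j$, each vertex of $B_j$ belongs to $B_{j+1}$ with probability $1/R$. Hence $R^j\sum_{v\in B_j\cap V'}\deg v$ is a nonnegative martingale, and its initial value is at most $|E|$. Apply Lemma~\ref{lem:facts}(i).

(ii) Put $\tau_j=\tau/(3R^{j+1})$. Since $\tau\le|E|\le n^d$, we have $\tau_{J_R}<1$. For each $v$ with $\deg v\ge1$, let $j(v)\le J_R$ be the least $j\ge0$ with $\tau_j\le\deg v$. By~\eqref{eq:link}, it suffices that $v\in B_{j(v)}$ for some such $v$. This is certain if some $j(v)$ equals $0$. Otherwise every such $v$ has $\deg v<\tau_{j(v)-1}$, which means that
\[
\pr(v\in B_{j(v)})=R^{-j(v)}>3\deg v/\tau.
\]
These events are independent, so they all fail with probability at most $\exp(-3|E|/\tau)\le e^{-3}$.
\end{proof}

A threshold question about $E$ thus reduces to $J_R+1$ threshold questions about links. These have one coordinate fewer, but their answers are noisy. $\Scan$ handles the noise with a constant number of tosses per link, so each coordinate after the first multiplies the cost by only $\Oh(J_R)$.

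\section{Proof of Lemma~\ref{lem:main} and coarse estimation}\label{sec:coarse}

\begin{algo}[$\Test_R(E,\tau)$ for a $k$-partite instance $E$]\leavevmode
\begin{enumerate}
\item If $\tau>n^d$, return $0$.
\item If $k=0$, determine $|E|$ with one query and return $1$ exactly when $|E|\ge\tau$.
\item If $k=1$, keep each vertex independently with probability $\min\{1,3/\tau\}$. Return $1$ exactly when the kept set meets $E$.
\item If $k\ge2$, draw the sets~\eqref{eq:samples} and run $\Scan$ on the coins
\[
\Test_R\big(E_{B_j},\,\tau/(3R^{j+1})\big),\qquad j=0,\dots,J_R.
\]
Return $0$ if the scan moves past the last coin, and $1$ otherwise.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The query bound follows by induction on $k$. The cases $\tau>n^d$ and $k=0$ are immediate. Let $k=1$. If $|E|\ge\tau$, the kept set misses $E$ with probability at most $e^{-3}$. If $|E|\le\tau/30$, it meets $E$ with probability at most $3|E|/\tau\le1/10$.

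Now let $k\ge2$, and assume the lemma for $k-1$. Once the priorities are fixed, the recursive calls are coins.

Suppose $|E|\ge\tau$. By Claim~\ref{cl:nested}(ii), one of these coins is heavy, except with probability $e^{-3}$. By Lemma~\ref{lem:scan}(i), the test returns $0$ with probability at most $e^{-3}+1/80<1/10$.

Suppose $|E|\le\tau/g_k$. By Claim~\ref{cl:nested}(i) and~\eqref{eq:link}, with probability at least $19/20$ every $j$ satisfies
\[
|E_{B_j}|\le\frac{20\tau}{R^jg_k}=\frac1{g_{k-1}}\cdot\frac{\tau}{3R^{j+1}}.
\]
All the coins are then light. By Lemma~\ref{lem:scan}(ii), the test returns $1$ with probability at most $1/20+1/80<1/10$.
\end{proof}

We now pass to general hypergraphs. Put $t_0=d\log(60^d/\kappa)$ and $b_d=2^{3t_0/2}$.

\begin{lem}\label{lem:gap}
For real $x$ and $t_0\le t\le d\log n$, there is a coin that is heavy if $m\ge2^{x+t}$ and light if $m\le2^x$. One toss makes $\Oh_d((\log n/t)^{d-1})$ \CID{} queries.
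\end{lem}
\begin{proof}
Let $R=2^{t/d}\ge60^d/\kappa$ and $\tau=\kappa2^{x+t}/2$. Draw $\lceil6/\kappa\rceil$ independent uniform colorings $\chi$ and run $\Scan$ on the coins $\Test_R(E^\chi,\tau)$. Return $0$ if the scan moves past the last coin, and $1$ otherwise. The query bound holds because $J_R+1=\Oh_d(\log n/t)$.

If $m\ge2^{x+t}$, then by Observation~\ref{obs:oracles}(ii) some coloring has $|E^\chi|\ge\tau$, except with probability $e^{-3}$. Now suppose $m\le2^x$. Since $2g_d/\kappa=60^dR^{d-1}/\kappa\le R^d=2^t$, every coloring has $|E^\chi|\le2^x\le\tau/g_d$. In both cases, Lemmas~\ref{lem:main} and~\ref{lem:scan} bound the error by $e^{-3}+1/80<1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for $b\ge b_d$]
First query the color classes of $\Oh_d(\log(1/\delta))$ random colorings, and return $0$ if all answers are \textsc{No}. This is always correct when $m=0$. When $m\ge1$, it returns $0$ with probability at most $\delta/2$.

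Otherwise we maintain an interval $[x,x+\lambda]$ that should contain $\log m$, starting with $x=0$ and $\lambda=d\log n$. While $\lambda>2\log b$, we perform the following round.
\begin{enumerate}
\item Use Lemma~\ref{lem:gap} with $t=\lambda/3\ge t_0$ to distinguish $\log m\ge x+2\lambda/3$ from $\log m\le x+\lambda/3$, taking the majority of several tosses.
\item If the majority is $1$, replace $x$ by $x+\lambda/3$. In either case, replace $\lambda$ by $2\lambda/3$.
\end{enumerate}
At the end, return $2^{x+\lambda/2}$.

If $\log m$ is in the middle third of the interval, either outcome of a round keeps it in the interval. Otherwise the correct outcome does. So if no round errs, the output is a $b$-approximation.

The sequence of lengths is known in advance. In the $i$-th round \emph{from the end} we have $\lambda>(3/2)^{i-1}\cdot2\log b$. In that round we use $\Oh(i+\log(1/\delta))$ tosses, so that it errs with probability at most $\delta2^{-i-1}$. The total failure probability is at most $\delta$. Since $d\ge2$, the number of queries is at most
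\[
C_d\sum_{i\ge1}\Big(\frac{\log n}{(3/2)^{i}\log b}\Big)^{d-1}\Big(i+\log\frac1\delta\Big)
=\Oh_d\bigg(\Big(\frac{\log n}{\log b}\Big)^{d-1}\log\frac1\delta\bigg).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theo:imp}}\label{sec:imp}

In this section $R=2$, and we write $\Test$ for $\Test_2$. Put $g=g_d=30\cdot120^{d-1}$ and $D=80g^2$. Both parts of the theorem follow from one lemma.

\begin{lem}[\textbf{Proposal and replay}]\label{lem:replay}
Let $1\le M\le n^{2d}$ and $Z=D^dM/\kappa$. There are two procedures, each making $\Oh_d(\log^{d-1}n)$ \CID{} queries, and numbers $w(F)\in[0,1]$ for $F\in\cF$, with the following properties.
\begin{itemize}
\item[(i)] $\Propose(\cH,M)$ returns each $F\in\cF$ with probability exactly $w(F)/Z$, and otherwise fails.
\item[(ii)] For $F\in\cF$, $\Replay(\cH,M,F)$ returns $1$ with probability exactly $w(F)$.
\item[(iii)] If $M\ge m$, then $w(F)\ge4^{-d}$ for every $F\in\cF$.
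\end{itemize}
\end{lem}

\paragraph{Drawing one vertex.}
Let $E$ be $k$-partite with $k\ge1$, and let $M\ge1$ be a guess for $|E|$. Define
\[
\tau_j=40gM2^{-j},\qquad M_j=2g\tau_j=DM2^{-j},\qquad J=\lceil\log(40g^2M)\rceil.
\]
Then $g\tau_J\le1$, and $1\le M_j\le DM$ for all $j\in[J]$.

Fix codewords $c(v)\in\{0,1\}^\ell$ for $v\in U$, of length $\ell=\lceil100\ln n\rceil$ and with pairwise Hamming distance at least $0.4\ell$. They exist because two random words are closer than this with probability at most $e^{-\ell/50}\le n^{-2}$.

\begin{algo}[$\Locate(E,M)$]\leavevmode
\begin{enumerate}
\item Draw priorities $u_v$ for $v\in V_1$, and let $P_i=\{v:2^{-i}<u_v\le2^{-i+1}\}$ for $i\in[J]$.
\item Let $j$ be the output of $\Scan$ on the coins $\Test(E_{P_i},\tau_i)$, $i\in[J]$. Fail if $j=J+1$.
\item For each $r\in[\ell]$, let $z_r=\Test(E_A,\tau_j)$, where $A=\{v\in P_j:c(v)_r=1\}$.
\item Let $v$ be the vertex whose codeword is nearest to $z$, with ties broken by a fixed rule. Return $(v,j)$ if $v\in P_j$, and fail otherwise.
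\end{enumerate}
\end{algo}

\begin{algo}[$\Level(E,M,v)$]
Return the output of $\Scan$ on the coins $\Test(E_v,g\tau_j)$, $j\in[J]$.
\end{algo}

\begin{cl}\label{cl:locate}
Suppose $|E|\le M$ and $\deg v\ge1$.
\begin{itemize}
\item[(i)] With probability at least $39/40$, $\Level(E,M,v)$ returns an index $j\in[J]$ with $\tau_j\le\deg v\le M_j$.
\item[(ii)] Let $j\in[J]$ satisfy $\tau_j\le\deg v$. Conditioned on $v\in P_j$, $\Locate(E,M)$ returns $(v,j)$ with probability at least $1/3$.
\end{itemize}
\end{cl}
\begin{proof}
(i) Let $j_1$ be the least index with $\tau_{j_1}\le\deg v$, and $j_2$ the least index with $g\tau_{j_2}\le\deg v$. Since $\tau_0>M$ and $g\tau_J\le1$, we have $1\le j_1\le j_2\le J$. The coins before $j_1$ are light, and coin $j_2$ is heavy. By Lemma~\ref{lem:scan}, the output $j$ lies in $[j_1,j_2]$ with probability at least $39/40$. In that case $\tau_j\le\deg v<g\tau_{j-1}=M_j$.

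(ii) Apply Claim~\ref{cl:nested}(i) to $V'=V_1\setminus\{v\}$. The event there is independent of $u_v$. Since $P_i\subseteq B_{i-1}$, with probability at least $19/20$ we have
\[
\sum_{v'\in P_i\setminus\{v\}}\deg v'\le40M2^{-i}=\tau_i/g\qquad\text{for all }i\in[J].
\]
Fix such priorities, with $v\in P_j$. By~\eqref{eq:link}, for every $i$ and every $A\subseteq P_i$, the coin $\Test(E_A,\tau_i)$ is light if $v\notin A$. It is heavy if $v\in A$, because then $i=j$.

So Step 2 finds $j$ with probability at least $39/40$. Each bit $z_r$ then differs from $c(v)_r$ with probability at most $1/10$. By Markov's inequality, fewer than $0.2\ell$ bits differ with probability at least $1/2$, and in that case Step 4 finds $v$. Finally, $\frac{19}{20}\cdot\frac{39}{40}\cdot\frac12>\frac13$.
\end{proof}

\paragraph{Drawing one hyperedge.}
The next two procedures work on a $k$-partite instance $E$, one coordinate at a time.

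\begin{algo}[$\Propose(E,M)$]\leavevmode
\begin{enumerate}
\item If $k=0$: when $E\ne\emptyset$, return the empty tuple with probability $1/M$. In all other cases, fail.
\item If $k\ge1$: let $(v,j)=\Locate(E,M)$. Run $\Level(E,M,v)$, and fail unless it returns the same $j$.
\item Let $y=\Propose(E_v,M_j)$ and return $(v,y)$. Fail if any call fails.
\end{enumerate}
\end{algo}

\begin{algo}[$\Replay(E,M,e)$ for $e\in E$]\leavevmode
\begin{enumerate}
\item If $k=0$, return $1$. Otherwise write $e=(v,y)$.
\item Let $j=\Level(E,M,v)$. Return $0$ if $j=J+1$.
\item Run $\Locate(E,M)$, but draw $u_v$ uniformly from $(2^{-j},2^{-j+1}]$. Return $0$ unless the result is $(v,j)$.
\item Return $\Replay(E_v,M_j,y)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:replay}]
By induction, $\Propose(E,M)$ returns only elements of $E$. For $e\in E$, let $w_{E,M}(e)$ be the probability that $\Replay(E,M,e)$ returns $1$. We prove by induction on $k$ that, for every $M\ge1$,
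\begin{equation}\label{eq:identity}
\pr(\Propose(E,M)=e)=\frac{w_{E,M}(e)}{D^kM},
\qquad\text{and}\qquad
w_{E,M}(e)\ge4^{-k}\ \text{ if }M\ge|E|.
\end{equation}
Both statements are clear for $k=0$. For $k\ge1$, write $e=(v,y)$ and put
\[
\alpha_j=\pr\big(\Locate(E,M)=(v,j)\mid v\in P_j\big),\qquad
\beta_j=\pr\big(\Level(E,M,v)=j\big).
\]
Then $w_{E,M}(e)=\sum_{j\in[J]}\alpha_j\beta_j\,w_{E_v,M_j}(y)$. The output $(v,j)$ of $\Locate$ is possible only when $v\in P_j$, an event of probability $2^{-j}$. Since $M_j=DM2^{-j}$, we get
\[
\pr(\Propose(E,M)=e)=\sum_{j\in[J]}2^{-j}\alpha_j\beta_j\,\frac{w_{E_v,M_j}(y)}{D^{k-1}M_j}=\frac{w_{E,M}(e)}{D^kM}.
\]
If $M\ge|E|$, keep only the terms with $\tau_j\le\deg v\le M_j$ in the sum for $w_{E,M}(e)$. Claim~\ref{cl:locate} and the induction hypothesis give $w_{E,M}(e)\ge\frac{39}{40}\cdot\frac13\cdot4^{-(k-1)}\ge4^{-k}$. This proves~\eqref{eq:identity}.

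Now define $\Propose(\cH,M)$ to draw a uniform coloring $\chi$ and run $\Propose(E^\chi,M)$. Define $\Replay(\cH,M,F)$ to draw $\chi$ conditioned on $F$ being colorful and run $\Replay(E^\chi,M,F)$. Let $w(F)$ be the probability that the latter returns $1$. The hyperedge $F$ is colorful with probability $\kappa$, and $|E^\chi|\le m$. So (i)--(iii) follow by averaging~\eqref{eq:identity} over $\chi$.

All guesses in the recursion are at most $D^dn^{2d}$, so $J=\Oh_d(\log n)$ throughout. Each of the $d$ stages therefore makes $\Oh_d(\log n)$ calls to $\Test$ on instances with at most $d-1$ parts. By Lemma~\ref{lem:main}, each call costs $\Oh_d(\log^{d-2}n)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:imp}]
Run the algorithm of Section~\ref{sec:coarse} with $b=b_d$ and failure probability $\delta/2$. If it returns $0$, return $0$ (or fail, when sampling). Otherwise let $M$ be $b_d$ times its output, so that $1\le M\le n^{2d}$. From now on we condition on a value of $M$ with $m\le M\le b_d^2m$. Then
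\[
\Omega_d(1)\le m/Z\le1\qquad\text{and}\qquad 4^{-d}\le w(F)\le1\quad(F\in\cF).
\]

(a) Define a random variable $Y$ as follows. Call $\Propose(\cH,M)$, and put $Y=0$ if it fails. If it returns $F$, call $\Replay(\cH,M,F)$ until the first $1$, and let $Y$ be the number of these calls. Given $F$, the variable $Y$ is geometric with parameter $w(F)$. Hence
\[
\E Y=\sum_F\frac{w(F)}Z\cdot\frac1{w(F)}=\frac mZ,
\qquad
\E Y^2\le\sum_F\frac{w(F)}Z\cdot\frac2{w(F)^2}\le2\cdot4^d\,\frac mZ.
\]
Take $T=\lceil C_d\eps^{-2}\rceil$ independent copies of $Y$, with $C_d$ large enough. By Chebyshev's inequality, $Z$ times their mean is within $\eps m$ of $m$ with probability at least $7/8$. The expected total number of replays is $Tm/Z\le T$. We abort, with output $0$, if it would exceed $8T$, which has probability at most $1/8$. This gives an estimate that is correct with probability at least $3/4$ and uses at most $9T$ calls to the procedures of Lemma~\ref{lem:replay}. Return the median of $\Oh(\log(1/\delta))$ such estimates.

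(b) Call $\Propose(\cH,M)$ until it succeeds, at most $\Oh_d(\log(1/\delta))$ times. Each call succeeds with probability at least $4^{-d}m/Z=\Omega_d(1)$, so all calls fail with probability at most $\delta/2$. Conditioned on success, the result has distribution $\mu_0(F)=w(F)/\sum_{F'}w(F')\le4^d/m$.

Starting from this hyperedge, run the following Markov chain on $\cF$. At the state $F$, call $\Propose(\cH,M)$ and $\Replay(\cH,M,F)$. If they return $F'$ and $1$ respectively, move to $F'$. Otherwise stay at $F$. The transition matrix $P$ satisfies
\[
P(F,F')=w(F)w(F')/Z\qquad(F\ne F'),
\]
so it is symmetric. All its entries, including the diagonal ones, are at least $\gamma/m$, where $\gamma=16^{-d}m/Z=\Omega_d(1)$.

Therefore $P=\gamma\Pi+(1-\gamma)P'$, where every entry of $\Pi$ is $1/m$ and $P'$ is symmetric and stochastic. Let $\nu$ be the uniform distribution on $\cF$. Then $\mu_0P^t-\nu=(1-\gamma)^t(\mu_0-\nu)(P')^t$. The doubly stochastic matrix $P'$ does not increase the maximum norm, so
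\[
\|\mu_0P^t-\nu\|_\infty\le(1-\gamma)^t\,4^d/m.
\]
This is at most $\eps/m$ for some $t=\Oh_d(\log(1/\eps))$. Return the state after $t$ steps.
\end{proof}

\paragraph{The remaining case of Theorem~\ref{theo:main}.}
For $2\le b<b_d$, apply Theorem~\ref{theo:imp}(a) with $\eps=1/2$. Its proof used Theorem~\ref{theo:main} only for $b=b_d$.

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

Fix disjoint sets $V_1,\dots,V_d\subseteq U$ of size $N=\lfloor n/d\rfloor$. All inputs in this section are subsets of $V_1\times\dots\times V_d$. By Observation~\ref{obs:oracles}(iii), it suffices to prove the lower bounds for box queries.

\subsection{The hard instance}

For $1\le k\le d$ and $\rho\in(0,\infty)^k$, let $X^\rho=X_1\times\dots\times X_k$ be the random box in which each $v\in V_i$ belongs to $X_i$ independently with probability $1-e^{-\rho_i}$. For every box $S$,
\begin{equation}\label{eq:hit}
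\pr(X^\rho\cap S\ne\emptyset)=\prod_i\big(1-e^{-\rho_i|S_i|}\big)\le\prod_i\min\{1,\rho_i|S_i|\}.
\end{equation}
For an integer power of two $\vartheta$, let $\Lambda_k(\vartheta)$ be the set of \emph{shapes} $\rho$ whose $k$ coordinates are integer powers of two with product $\vartheta$. Negative exponents are allowed.

Let $\theta=2^{-s}$ with $s=\lfloor\frac12\log N\rfloor$. A shape in $\Lambda_d(\theta)$ is \emph{admissible} if all its coordinates are at most $1$. There are $\binom{s+d-1}{d-1}=\Omega_d(\log^{d-1}n)$ admissible shapes. The \emph{planted box} $X$ is $X^\rho$ for a uniformly random admissible $\rho$.

Each tuple lies in $X$ with probability at most $\theta$. For admissible $\rho$ we have $\E|X_i|\ge\rho_iN/2\ge\sqrt N/2$, so the Chernoff bound gives
\begin{equation}\label{eq:size}
\pr\big(|X|<4^{-d}\theta N^d\big)\le\eta:=d\,e^{-\sqrt N/16}.
\end{equation}
The \emph{background} $G$ contains each tuple independently with probability $p$, and is independent of $X$. We choose $p$ later.

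Given a run of an algorithm on $G$, let $W$ be the union of the queried boxes that were answered \textsc{No}. If $X\cap W=\emptyset$, then the run on $G\cup X$ with the same random choices is identical. So we need to bound the probability that $X$ meets $W$. The difficulty is that an adaptive algorithm can assemble large empty boxes from earlier ones. We handle this by charging each box only for its new part.

For a sequence of nonempty boxes $S^1,S^2,\dots$, define the \emph{fresh fraction} of $S^t$ to be
\[
f_t=\big|S^t\setminus(S^1\cup\dots\cup S^{t-1})\big|\big/|S^t|.
\]
Note that $\sum_tf_t|S^t|=|\bigcup_tS^t|$.

\begin{lem}\label{lem:fresh}
For every $\rho$, $\;\pr(X^\rho\cap\bigcup_tS^t\ne\emptyset)\le\sum_tf_t\,\pr(X^\rho\cap S^t\ne\emptyset)$.
\end{lem}
\begin{proof}
For each $t$ such that $X^\rho$ meets $S^t$, choose a uniform point $x^t$ of the intersection. The law of $X^\rho$ is invariant under permutations of the sides of $S^t$. So, conditioned on $X^\rho$ meeting $S^t$, the point $x^t$ is uniform in $S^t$, and it avoids the earlier boxes with probability $f_t$. If $X^\rho$ meets the union, then $x^t$ avoids the earlier boxes for the first $t$ such that $X^\rho$ meets $S^t$. Take a union bound over $t$.
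\end{proof}

For $K>0$, put $h(K)=\min\{1,K\}\,(d+|\ln K|)^{d-1}$. On both sides of $K=1$, the derivative of $\ln h$ with respect to $\ln K$ lies in $(0,1)$. Thus $h(K)$ is increasing and $h(K)/K$ is decreasing. In particular,
\begin{equation}\label{eq:h}
h(Ky)\le h(K)\max\{1,y\}\qquad(K,y>0).
\end{equation}

\begin{lem}\label{lem:shapes}
For $1\le k\le d$ and every nonempty box $S=S_1\times\dots\times S_k$,
\[
\sum_{\rho\in\Lambda_k(\vartheta)}\ \prod_{i=1}^k\min\{1,\rho_i|S_i|\}\le C_d\,h(\vartheta|S|).
\]
\end{lem}
\begin{proof}
Let $K=\vartheta|S|$ and $x_i=\log(\rho_i|S_i|)$. Then $\sum_ix_i=\log K$, so $\|x\|_1\ge|\log K|$. The term for $\rho$ equals
\[
2^{-(\|x\|_1-\log K)/2}=\min\{1,K\}\cdot2^{-(\|x\|_1-|\log K|)/2}.
\]
Each $x_i$ ranges over a translate of $\mathbb Z$, and $x_k$ is determined by the other coordinates. So for each integer $a\ge0$, at most $(2|\log K|+2a+3)^{k-1}$ shapes have $\|x\|_1-|\log K|\in[a,a+1)$. Multiply this count by $\min\{1,K\}2^{-a/2}$ and sum over $a$.
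\end{proof}

\begin{lem}[\textbf{Detection}]\label{lem:detect}
Consider an algorithm that makes at most $Q$ box queries to $G$ and is independent of $X$. Then
\begin{itemize}
\item[(i)] $\pr(p|W|\ge Q+t)\le e^{-t}$ for all $t\ge0$;
\item[(ii)] $\pr(X\cap W\ne\emptyset)\le C_d\,Q\,h(\theta/p)/\log^{d-1}n$.
\end{itemize}
\end{lem}
\begin{proof}
Fix the random choices of the algorithm. Its decision tree has at most $2^Q$ leaves. Each leaf determines $W$, and is reached only if $G\cap W=\emptyset$, which has probability at most $e^{-p|W|}$. A union bound over the leaves gives (i), and hence $\E[p|W|]\le Q+1$.

For (ii) we may assume $Q\ge1$. Fix $G$, and let $S^1,S^2,\dots$ be the nonempty boxes answered \textsc{No}. By Lemma~\ref{lem:fresh}, \eqref{eq:hit}, Lemma~\ref{lem:shapes} and~\eqref{eq:h},
\[
\pr(X\cap W\ne\emptyset\mid G)\le\frac{C_d}{\log^{d-1}n}\sum_tf_t\,h(\theta|S^t|)
\le\frac{C_d\,h(\theta/p)}{\log^{d-1}n}\sum_tf_t\max\{1,p|S^t|\}.
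\]
The last sum is at most $Q+p|W|$, whose expectation is at most $3Q$.
\end{proof}

\subsection{Constant failure probability}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(a)]
Let $p=\theta/(4^{d+4}b^2)$ and $T=100\,b\,pN^d$. By Markov's inequality and~\eqref{eq:size},
\begin{equation}\label{eq:sep}
\pr\big(|G|\le100\,pN^d\big)\ge0.99,\qquad
\pr\big(|X|\ge256\,b^2pN^d\big)\ge1-\eta.
\end{equation}
On the first event, a $b$-approximation of $|G|$ is at most $T$. On the second, a $b$-approximation of $|G\cup X|$ exceeds $T$. The runs of a correct algorithm on $G$ and on $G\cup X$ therefore differ with probability at least $1/3-0.01-\eta>0.3$. They differ only if $X$ meets $W$. Since $h(\theta/p)=\Oh_d(\log^{d-1}b)$, Lemma~\ref{lem:detect}(ii) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(d)]
Use the same instance with $b=8$. By~\eqref{eq:sep}, with probability at least $0.99-\eta$ the box $X$ is nonempty and $|X|\ge100|G|$. So on the input $G\cup X$, the sample lies in $X$ with probability at least $(0.99-\eta)(4/5)^2(100/101)>0.6$. On the input $G$, the output is independent of $X$, so it lies in $X$ with probability at most $\theta=o(1)$. The two runs thus differ with probability at least $1/2$, and Lemma~\ref{lem:detect}(ii) applies.
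\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(c)]
Let $r=\lfloor(8000\cdot4^d\eps)^{-2}\rfloor$. If $r<200$, then $\eps=\Omega_d(1)$, and the claim follows from part (a) with $b=2$. So assume $r\ge200$. Put $p=r\theta$, which is $o(1)$ because $\eps\ge n^{-1/5}$. Take independent copies $X^1,\dots,X^r$ of the planted box and independent uniform bits $\xi_1,\dots,\xi_r$. The input is
\[
G\cup\bigcup_{i:\,\xi_i=1}X^i.
\]
Suppose that the algorithm makes $Q\le c\,r(\log n/\log r)^{d-1}$ queries, where $c=c(d)>0$ is small. We show that it succeeds with probability less than $2/3$.

\emph{Few boxes are touched.} Call $i$ \emph{touched} if $X^i$ meets a queried box that is disjoint from $G$. Fix everything except $G$ and $X^i$, and consider the run on the input with $X^i$ left out. This run can be simulated with $Q$ box queries to $G$. Let $W$ be the union of its queries that are disjoint from $G$. If $X^i\cap W=\emptyset$, then the true run is the same and $i$ is not touched. By Lemma~\ref{lem:detect}(ii),
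\[
\pr(i\text{ is touched})\le C_d\,Q\,h(1/r)/\log^{d-1}n\le1/100
\]
for small enough $c$.

\emph{Most boxes matter.} Let $\Delta=4^{-d}\theta N^d/2$. Call $i$ \emph{good} if at least $\Delta$ tuples of $X^i$ lie outside $G\cup\bigcup_{j\ne i}X^j$. The expected number of tuples of $X^i$ inside that set is at most $\theta N^d(p+r\theta)=4^{d+1}p\Delta$. With~\eqref{eq:size}, this shows that $i$ fails to be good with probability at most $\eta+4^{d+1}p\le1/100$.

Call $i$ \emph{free} if it is good and not touched. Apply Markov's inequality twice. Except with probability $1/25+1/100$, at least $r/2$ indices are free and $|G\cup\bigcup_iX^i|\le200\,pN^d$.

\emph{The free bits make $m$ unpredictable.} Condition on the random choices of the algorithm, on $G$, on all the boxes, and on the set of free indices together with the values of the other bits. Assume that the two bounds just stated hold. Changing untouched bits does not change the run. So the output $\widehat m$ is now fixed, while the free bits are still independent and uniform.

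The algorithm is correct only if $|m-\widehat m|\le200\,\eps\,pN^d$. This confines $m$ to an interval of length
\[
400\,\eps\,pN^d=800\cdot4^d\eps r\Delta\le\Delta\sqrt r/10.
\]
Switching a free bit from $0$ to $1$ increases $m$ by at least $\Delta$. Hence every chain of assignments to the free bits contains at most $\sqrt r/10+1$ assignments on which the algorithm is correct. By Lemma~\ref{lem:facts}(iv), it is correct with conditional probability at most $(\sqrt r/10+1)\sqrt{2/r}<1/4$.

The overall success probability is at most $1/4+1/25+1/100<2/3$. Since $r=\Theta_d(\eps^{-2})$, the bound follows.
\end{proof}

\subsection{Small failure probability}

When $Q$ is much larger than $\log^{d-1}n$, Lemma~\ref{lem:detect}(ii) says nothing. We need a lower bound on the probability that $X$ avoids $W$. Put
\[
\Psi_\rho(W)=-\ln\pr(X^\rho\cap W=\emptyset).
\]
This is monotone in $W$. Avoiding a set is a decreasing event, so Harris's inequality gives
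\begin{equation}\label{eq:subadd}
\Psi_\rho(W\cup W')\le\Psi_\rho(W)+\Psi_\rho(W').
\end{equation}

\begin{lem}\label{lem:avoid}
Let $1\le k\le d$ and $0<\mu\le1$, and let $\vartheta$ be an integer power of two. Suppose that $W\subseteq V_1\times\dots\times V_k$ is a union of boxes, each of size at least $\mu/\vartheta$. Then
\[
\sum_{\rho\in\Lambda_k(\vartheta)}\Psi_\rho(W)\le C_d\,\mu^{-1/2}\,\vartheta|W|.
\]
\end{lem}
\begin{proof}
We use induction on $k$, allowing the constant to grow at each of the at most $d$ steps. For $k=1$ there is one shape, and $\Psi_\rho(W)=\vartheta|W|$.

Let $k\ge2$. Order the boxes $S^1,S^2,\dots$ so that $|S^t_1|$ is nondecreasing, and let $f_t$ be their fresh fractions. For an integer $\sigma\ge0$, let $W_\sigma$ be the union of the boxes with $2^\sigma\le|S_1^t|<2^{\sigma+1}$. Let $W'_\sigma$ be its projection to the last $k-1$ coordinates.

Write a shape as $\rho=(2^{-a},\rho')$, where $a\in\mathbb Z$ and $\rho'\in\Lambda_{k-1}(2^a\vartheta)$. Let $W_{<a}=\bigcup_{\sigma<a}W_\sigma$. A box that avoids $W'_\sigma$ in its last $k-1$ coordinates avoids $W_\sigma$. So by~\eqref{eq:subadd},
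\begin{equation}\label{eq:split}
\Psi_\rho(W)\le\Psi_\rho(W_{<a})+\sum_{\sigma\ge a}\Psi_{\rho'}(W'_\sigma).
\end{equation}
We sum the two parts over $\rho$ separately.

\emph{Boxes with a short first side.} The set $W_{<a}$ is the union of an initial segment $S^1,\dots,S^{t_a}$, whose boxes satisfy $\rho_1|S_1^t|<1$. Write $X^\rho=X_1\times X'$. Let $I$ be the set of $v\in V_1$ for which $\{v\}\times X'$ meets $W_{<a}$. Given $X'$, the box $X^\rho$ avoids $W_{<a}$ with probability $e^{-\rho_1|I|}$. Jensen's inequality therefore gives $\Psi_\rho(W_{<a})\le\rho_1\E|I|$.

For $v\in S_1^t$, let $f_{t,v}$ be the fraction of $\{v\}\times S_2^t\times\dots\times S^t_k$ that lies outside the earlier boxes. Lemma~\ref{lem:fresh}, applied to $X'$, and~\eqref{eq:hit} give
\[
\pr(v\in I)\le\sum_{t\le t_a:\ v\in S_1^t}f_{t,v}\prod_{i\ge2}\min\{1,\rho_i|S_i^t|\}.
\]
Sum over $v$, using $\sum_{v\in S_1^t}f_{t,v}=f_t|S_1^t|$ and $\rho_1|S_1^t|<1$. This yields
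\[
\Psi_\rho(W_{<a})\le\sum_tf_t\prod_{i\ge1}\min\{1,\rho_i|S_i^t|\}.
\]
Now sum over $\rho$ and apply Lemma~\ref{lem:shapes}. Since $\vartheta|S^t|\ge\mu$ and $h(K)/K$ is decreasing, the total is at most
\[
C_d\sum_tf_t\,h(\vartheta|S^t|)\le C_d\,\frac{h(\mu)}\mu\,\vartheta|W|=\Oh_d\big(\mu^{-1/2}\vartheta|W|\big).
\]

\emph{Boxes with a long first side.} Let $\sigma\ge a$. The set $W'_\sigma$ is a union of boxes of size at least $\mu'/\vartheta'$, where $\vartheta'=2^a\vartheta$ and $\mu'=\mu2^{a-\sigma-1}\le1$. By induction,
\[
\sum_{\rho'\in\Lambda_{k-1}(\vartheta')}\Psi_{\rho'}(W'_\sigma)\le C_d\,\mu^{-1/2}\,2^{(\sigma+1-a)/2}\,2^a\vartheta|W'_\sigma|.
\]
We have $\sum_{a\le\sigma}2^{(\sigma+1-a)/2}2^a\le5\cdot2^\sigma$. It remains to show that $\sum_\sigma2^\sigma|W'_\sigma|\le2|W|$. Fix a tuple $y$ in some $W'_\sigma$, and let $\sigma^*$ be the largest such index. Then $y$ contributes at most $2^{\sigma^*+1}$ to the sum, while at least $2^{\sigma^*}$ tuples of $W$ project to $y$. This proves the inequality. Both parts of~\eqref{eq:split} therefore have the required total.
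\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(b)]
Use $p$ and $T$ from the proof of part (a), so that $\theta/p$ is a constant depending on $d$ and $b$. Let the algorithm make at most $Q$ queries, where $Q\ge1$, and run it on $G$. By Lemma~\ref{lem:detect}(i) and~\eqref{eq:sep}, with probability at least $1-e^{-2}-0.01-\delta>1/2$, we have $p|W|\le Q+2$ and the output is at most $T$. Fix such a run.

Enlarge every nonempty box that was answered \textsc{No} and has size less than $1/\theta$, until its size lies in $[1/\theta,2/\theta]$. This is possible because adding one vertex to a side at most doubles the size. The new union $W^+\supseteq W$ satisfies
\[
\theta|W^+|\le\theta|W|+2Q=\Oh_{d,b}(Q).
\]
By Lemma~\ref{lem:avoid} with $\mu=1$, the average of $\Psi_\rho(W)$ over the admissible shapes is at most $CQ/\log^{d-1}n$, where $C=C(d,b)$. By Jensen's inequality, $X$ avoids $W$ with probability at least $\exp(-CQ/\log^{d-1}n)$.

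When $X$ avoids $W$, the output on $G\cup X$ is also at most $T$. That output is wrong unless the second event in~\eqref{eq:sep} fails. Hence
\[
\tfrac12\exp\big(-CQ/\log^{d-1}n\big)\le\delta+\eta\le\tfrac54\delta,
\]
where the last step uses $\delta\ge2^{-n^{1/3}}$. Since $\delta\le1/3$, we have $\ln(2/(5\delta))=\Omega(\log(1/\delta))$. Therefore $Q=\Omega_{d,b}(\log^{d-1}n\,\log(1/\delta))$.
\end{proof}

\appendix
\section{Some probability results}\label{sec:prob}

\begin{lem}\label{lem:facts}\leavevmode
\begin{itemize}
\item[(i)] \emph{(Maximal inequality.)} If $Y_0,Y_1,\dots$ is a nonnegative martingale and $a>0$, then $\pr(\sup_jY_j>a)\le\E Y_0/a$.
\item[(ii)] \emph{(Chernoff--Hoeffding bounds.)} If $Y$ is a sum of $\ell$ independent random variables in $\{0,1\}$, then $\pr(Y\le\E Y/2)\le e^{-\E Y/8}$. Also $\pr(Y\le\E Y-a)\le e^{-2a^2/\ell}$ for $a\ge0$.
\item[(iii)] \emph{(Harris's inequality~\cite{Harris}.)} If $\mathcal A$ and $\mathcal B$ are decreasing events determined by independent random bits, then $\pr(\mathcal A\cap\mathcal B)\ge\pr(\mathcal A)\,\pr(\mathcal B)$.
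\item[(iv)] \emph{(Sperner's theorem; see~\cite{Erdos}.)} If every chain in $\mathcal A\subseteq\{0,1\}^\ell$ has at most $q$ elements, then $\mathcal A$ is a union of at most $q$ antichains, and so $|\mathcal A|\le q\binom{\ell}{\lfloor\ell/2\rfloor}\le q\,2^\ell/\sqrt\ell$.
\end{itemize}
\end{lem}

\end{document}
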